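\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}

\newcommand\Par{\operatorname{Par}}
\newcommand\ET{\operatorname{ET}}
\newcommand\IET{\operatorname{IET}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\vx{\bm{x}}
\newcommand\va{\bm{\alpha}}
\newcommand\vb{\bm{\beta}}
\newcommand\lm{{\lambda/\mu}}
\newcommand\ml{{\mu/\lambda}}

\title[Grothendieck polynomials via corner moves]{Refined canonical stable
Grothendieck polynomials and their duals via corner moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hwang, Jang, Kim, Song, and Song showed that the refined canonical stable
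Grothendieck polynomials and their duals have Jacobi--Trudi-like formulas, are
dual bases, are Schur-positive up to signs, and are transposed by the
involution $\omega$. In this paper we give a short proof of all these
statements. We attach an operator to each lattice path and show that removing
a corner of the path changes the operator by one elementary factor. The
duality, the positivity, the tableau formulas for the Schur coefficients, and
the action of $\omega$ are all read off from the resulting product.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{History and earlier proofs}

The stable Grothendieck polynomials $G_\lambda(\vx)$ originate in the work of
Lascoux and Sch\"utzenberger \cite{LS} and represent Schubert classes in the
$K$-theory of Grassmannians. Lenart \cite{Lenart} expanded them into Schur
functions, and Lam and Pylyavskyy \cite{LP} did the same for the dual basis
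$g_\lambda(\vx)$. Yeliussizov \cite{Yel} deformed both bases with two
parameters so as to make them compatible with $\omega$. Deformations with one
sequence of parameters are due to Galashin, Grinberg, and Liu \cite{GGL} and to
Chan and Pflueger \cite{CP}. Hwang, Jang, Kim, Song, and Song \cite{Part1} found
a common generalization with two sequences $\va=(\alpha_1,\alpha_2,\dots)$ and
$\vb=(\beta_1,\beta_2,\dots)$.

Four theorems about these functions are proved in \cite{Part1}, by separate
arguments. The Jacobi--Trudi-like formulas come from two applications of the
Cauchy--Binet theorem. The duality needs a third application and an inductive
evaluation of a determinant. The positivity uses two weighted lattices and the
Lindstr\"om--Gessel--Viennot lemma. For $\omega$, an $h$-determinant is sent to
an $e$-determinant, and the fact that the latter is the function of the
transposed shape is obtained from flagged tableaux in the sequel \cite{Part2}.

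Iwao, Motegi, and Scrimshaw \cite{IMS} reproved the duality and the action of
$\omega$ using free fermions, vertex operators, and Wick's theorem. The Schur
expansion of $G_\lambda(\vx;\va,\vb)$ can also be reached from hook-valued
tableaux, through crystals \cite{HS} or through uncrowding and tableau
switching \cite{JKPPS}. Recently, Adilzhan and Yeliussizov \cite{AY} placed both
families in a larger one, for which they proved ribbon determinants and an
$\omega$-duality.

In this paper we obtain the Jacobi--Trudi-like formulas from multilinearity,
and the other three theorems from one recursion, which comes from the identity
$(z-\alpha)-(z-\beta)=\beta-\alpha$. We assume only textbook facts about Schur
functions.

\subsection{Main results}

Write $\vx_n=(x_1,\dots,x_n)$ and $\Delta_n=\prod_{1\le i<j\le n}(x_i-x_j)$, and
let $\Par_n$ be the set of partitions of length at most $n$. We put
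$\alpha_k=\beta_k=0$ for $k\le0$ and use the alphabets $X=x_1+x_2+\cdots$,
$X_n=x_1+\dots+x_n$, $A_k=\sum_{i\le k}\alpha_i$, and
$B_k=\sum_{i\le k}\beta_i$. Brackets denote plethystic substitution, and
$h_m[Y\ominus Z]=\sum_{k\ge0}h_{m+k}[Y]h_k[Z]$ as in \cite{Part1}.

\begin{defn}[\cite{Part1}]\label{def:Gg}
For $\lambda\in\Par_n$, let
\begin{align*}
G_\lambda(\vx_n;\va,\vb)&=\frac1{\Delta_n}\det\left(x_j^{\lambda_i+n-i}
\frac{\prod_{k\le i-1}(1-\beta_kx_j)}{\prod_{k\le\lambda_i}(1-\alpha_kx_j)}
\right)_{i,j=1}^n,\\
g_\lambda(\vx_n;\va,\vb)&=\frac1{\Delta_n}
\det\bigl(h_{\lambda_i+n-i}[x_j-A_{\lambda_i-1}+B_{i-1}]\bigr)_{i,j=1}^n.
\end{align*}
We write $G_\lambda=G_\lambda(\vx;\va,\vb)$ and
$g_\lambda=g_\lambda(\vx;\va,\vb)$ for the symmetric series that specialize to
these for all $n\ge\ell(\lambda)$. They exist by Proposition~\ref{prop:stable}.
\end{defn}

The four theorems below are Theorems 1.3, 1.4, 1.5, and 1.7 of \cite{Part1}.
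The third one also contains Theorems 4.3 and 4.4 of that paper.

\begin{thm}\label{thm:JT}
For $\lambda\in\Par_n$,
\begin{align*}
G_\lambda(\vx_n;\va,\vb)&=\det\bigl(h_{\lambda_i-i+j}
[X_n\ominus(A_{\lambda_i}-B_{i-1})]\bigr)_{i,j=1}^n,\\
g_\lambda(\vx_n;\va,\vb)&=\det\bigl(h_{\lambda_i-i+j}
[X_n-A_{\lambda_i-1}+B_{i-1}]\bigr)_{i,j=1}^n.
\end{align*}
\end{thm}

\begin{thm}\label{thm:dual}
The Hall inner product $\langle G_\lambda,g_\mu\rangle$ equals
$\delta_{\lambda,\mu}$ for all partitions $\lambda$ and $\mu$.
\end{thm}

Let $\ET(\lm)$ be the set of integer fillings $E$ of $\lm$ that increase weakly
along rows and strictly down columns, with $\min(i-j,0)<E(i,j)<i$. Let
$\IET(\ml)$ be the set of integer fillings $E$ of $\ml$ that decrease weakly
along rows and strictly down columns, with $\min(j-i,0)<E(i,j)<j$. These are
the $\ZZ$-elegant and $\ZZ$-inelegant tableaux of \cite{Part1}.

\begin{thm}\label{thm:pos}
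The Schur coefficients of $G_\lambda(\vx;\va,-\vb)$ and
$g_\lambda(\vx;-\va,\vb)$ are polynomials in $\va,\vb$ with nonnegative integer
coefficients. More precisely,
\begin{align*}
G_\lambda&=\sum_{\mu\supseteq\lambda}s_\mu\sum_{E\in\IET(\ml)}\,
\prod_{(i,j)\in\ml}(\alpha_{E(i,j)}-\beta_{E(i,j)-j+i}),\\
g_\lambda&=\sum_{\mu\subseteq\lambda}s_\mu\sum_{E\in\ET(\lm)}\,
\prod_{(i,j)\in\lm}(\beta_{E(i,j)}-\alpha_{E(i,j)+j-i}).
\end{align*}
\end{thm}

Following \cite[Section~6]{Part1}, we define the skew functions for
$\lambda,\mu\in\Par_n$ by
\begin{align}
G_\lm&=C\det\bigl(h_{\lambda_i-\mu_j-i+j}
[X\ominus(A_{\lambda_i}-A_{\mu_j}-B_{i-1}+B_j)]\bigr)_{i,j=1}^n,
\label{eq:skewG}\\
g_\lm&=\det\bigl(h_{\lambda_i-\mu_j-i+j}
[X-A_{\lambda_i-1}+A_{\mu_j}+B_{i-1}-B_{j-1}]\bigr)_{i,j=1}^n,
\label{eq:skewg}
\end{align}
where $C=\prod_{k=1}^n\prod_{l\ge1}(1-\beta_kx_l)$. We will see that they do not
depend on $n$, and that they reduce to $G_\lambda$ and $g_\lambda$ when
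$\mu=\emptyset$.

\begin{thm}\label{thm:omega}
For all partitions $\mu\subseteq\lambda$,
\begin{align*}
\omega(G_\lm(\vx;\va,\vb))&=G_{\lambda'/\mu'}(\vx;-\vb,-\va),\\
\omega(g_\lm(\vx;\va,\vb))&=g_{\lambda'/\mu'}(\vx;-\vb,-\va).
\end{align*}
\end{thm}

Here both sides are defined by \eqref{eq:skewG} and \eqref{eq:skewg}, so the
theorem includes the part of the argument that \cite{Part1} leaves to
\cite{Part2}; see Remark~\ref{rem:e}. We do not reprove the tableau models of
\cite{Part2}, which are quoted without proof as \cite[Theorem~1.6]{Part1}.

The idea of the proof is as follows. A lattice path $P$ determines a basis
$T_Ps_\lambda$ and a dual basis $U_Ps_\lambda$. Removing a corner $(p,q)$ from
$P$ splits off from $T_P$ the factor $1+(\beta_p-\alpha_q)D_{q-p}$, where $D_c$
deletes a cell of content $c$. The function $G_\lambda$ comes from the boundary
of $\lambda$, and $g_\lambda$ from the same boundary shifted by $(-1,-1)$.
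Positivity and the symmetry under $\omega$ are visible in each factor. The
duality holds because, for $\lambda\subsetneq\mu$, the shift leaves one factor
too few to turn $\mu$ into $\lambda$.

Several ingredients are not ours. Lemma~\ref{lem:S} is a standard form of the
Cauchy--Binet argument; compare \cite{HL}. Products of factors $1+tD_c$ belong
to the operator calculus of Fomin and Kirillov \cite{FK} and Fomin and Greene
\cite{FG}. For a \emph{fixed} path, our two bases are, up to a shift of alphabet
and a normalization, the multiparameter Schur functions of Olshanski, Regev,
and Vershik \cite{ORV} and the dual Schur functions of Molev \cite{Molev}. In
that language Lemma~\ref{lem:move} is the divided difference recursion in the
parameters, familiar from Schubert calculus \cite{KT,LLS}. Fermionic forms of
Proposition~\ref{prop:skew} appear in \cite{IMS}. What we believe to be new is
the derivation of the theorems of \cite{Part1} by letting the path depend on the
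partition, and in particular the counting proof of the duality.

The paper proceeds as follows. Section~\ref{sec:prelim} fixes notation, and
Section~\ref{sec:JT} proves Theorem~\ref{thm:JT}. Section~\ref{sec:moves}
introduces corner moves. We use them to prove Theorems~\ref{thm:dual}
and~\ref{thm:pos} in Section~\ref{sec:dual}, and Theorem~\ref{thm:omega} in
Section~\ref{sec:omega}. Section~\ref{sec:further} poses a problem.

\section{Preliminaries}\label{sec:prelim}

In this section we list the classical facts that we use and extend two of them
by linearity.

\subsection{Symmetric functions}

Cells $(i,j)$ are written in matrix coordinates, and the \emph{content} of a
cell, or of any point $(i,j)\in\ZZ^2$, is $j-i$. The points of content $c$ form
\emph{diagonal} $c$. Let $R=\ZZ[\va,\vb]$, let $\Lambda$ be the ring of
symmetric functions over $R$, and let $\hat\Lambda$ be its completion by degree
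in $\vx$. For a signed sum of variables,
\[
\sum_{m\ge0}h_m[y_1+y_2+\dots-w_1-w_2-\cdots]z^m
=\frac{\prod_k(1-w_kz)}{\prod_k(1-y_kz)},
\]
and $h_m=0$ for $m<0$.

The following facts are in \cite[Chapter~I, Sections~3--5]{Mac}. The Schur
functions are orthonormal, and $\omega$ is a ring automorphism with
$\omega s_\lambda=s_{\lambda'}$. We write $F^\perp$ for the adjoint of
multiplication by $F$. Thus $F^\perp K$ is defined when one of $F,K$ lies in
$\Lambda$ and the other in $\hat\Lambda$. We have $s_\lambda(\vx_n)=0$ if
$\ell(\lambda)>n$, and for $\lambda,\mu\in\Par_n$,
\begin{equation}\label{eq:classical}
s_\lambda(\vx_n)=\frac{\det(x_j^{\lambda_i+n-i})_{i,j=1}^n}{\Delta_n},\qquad
s_\mu^\perp s_\lambda=s_\lm=\det(h_{\lambda_i-\mu_j-i+j})_{i,j=1}^n.
\end{equation}
Finally, the Cauchy identity $C=\sum_\rho s_\rho[-B_n]s_\rho$ and the expansion
$s_\nu[X-B_n]=\sum_\rho s_\rho[-B_n]s_{\nu/\rho}$ give
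\begin{equation}\label{eq:adjoint}
\langle CF,K\rangle=\langle F,K[X-B_n]\rangle
\qquad(F\in\hat\Lambda,\ K\in\Lambda).
\end{equation}

\subsection{An alternating form}

For a formal series $f=\sum_{k\in\ZZ}a_kz^k$ over $R$, put
$\theta(f)=\sum_{k\ge0}a_kh_k\in\hat\Lambda$. Define
\[
S(f_1,\dots,f_n)=\det\bigl(\theta(z^jf_i)\bigr)_{i,j=1}^n.
\]
This form is multilinear and alternating, and it ignores all powers of $z$
below $z^{-n}$. By \eqref{eq:classical},
$S(z^{\nu_1-1},\dots,z^{\nu_n-n})=s_\nu$ for $\nu\in\Par_n$. The sequences
$(\nu_j-j)_{j=1}^n$ are exactly the strictly decreasing sequences of integers
$\ge-n$. Hence, if $f_i=\sum_ka_{i,k}z^k$, then
\begin{equation}\label{eq:expand}
S(f_1,\dots,f_n)=\sum_{\nu\in\Par_n}\det(a_{i,\nu_j-j})_{i,j=1}^n\,s_\nu.
\end{equation}
Also, expanding the defining determinant along its last row,
\begin{equation}\label{eq:drop}
S(f_1,\dots,f_n)=S(f_1,\dots,f_{n-1})
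\quad\text{if $f_n=z^{-n}+\text{lower powers}$.}
\end{equation}

\begin{lem}\label{lem:S}
Let $f_1,\dots,f_n,u_1,\dots,u_n\in z^{-n}R[[z]]$.
\begin{enumerate}
\item[(a)] $S(f_1,\dots,f_n)(\vx_n)=\det(x_j^nf_i(x_j))_{i,j=1}^n/\Delta_n$.
\item[(b)] If all the $f_i$ or all the $u_j$ are Laurent polynomials, then
\[
S(u_1,\dots,u_n)^\perp S(f_1,\dots,f_n)
=\det\bigl(\theta(f_i(z)u_j(1/z))\bigr)_{i,j=1}^n.
\]
\end{enumerate}
\end{lem}
\begin{proof}
Each side is multilinear and alternating in the $f_i$, and in (b) also in the
$u_j$. Each homogeneous component involves only finitely many of their
coefficients. So we may take $f_i=z^{\lambda_i-i}$ and $u_j=z^{\mu_j-j}$ with
$\lambda,\mu\in\Par_n$, and then the claims are \eqref{eq:classical}.
\end{proof}

\section{Jacobi--Trudi-like formulas}\label{sec:JT}

In this section we express $G_\lambda$ and $g_\lambda$ through the form $S$.
For $(p,q)\in\ZZ^2$, let
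\begin{align*}
\phi_{p,q}(z)&=z^{q-p}
\frac{\prod_{k\le q}(1-\alpha_k/z)}{\prod_{k\le p}(1-\beta_k/z)}
=\sum_{m\ge0}h_m[B_p-A_q]z^{q-p-m},\\
\psi_{p,q}(z)&=z^{q-p-1}
\frac{\prod_{k\le p}(1-\beta_kz)}{\prod_{k\le q}(1-\alpha_kz)}
=\sum_{m\ge0}h_m[A_q-B_p]z^{q-p-1+m}.
\end{align*}

\begin{proof}[Proof of Theorem~\ref{thm:JT}]
Apply Lemma~\ref{lem:S}(a) to $f_i=\psi_{i-1,\lambda_i}$, and then to
$f_i=\phi_{i-1,\lambda_i-1}$ with the powers below $z^{-n}$ deleted. In each
case $x_j^nf_i(x_j)$ is the matrix entry in Definition~\ref{def:Gg}, and
$\theta(z^jf_i)$ evaluated at $\vx_n$ is the matrix entry in the theorem.
\end{proof}

We now pass to infinitely many variables.

\begin{prop}\label{prop:stable}
Let $\lambda\in\Par_n$ and $b(z)=\prod_{k=1}^n(1-\beta_kz)$. Then $g_\lambda$ and
$G_\lambda$ exist, and
\[
g_\lambda=S(\phi_{0,\lambda_1-1},\dots,\phi_{n-1,\lambda_n-1}),\qquad
G_\lambda=C\cdot S(\psi_{0,\lambda_1}/b,\dots,\psi_{n-1,\lambda_n}/b).
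\]
Moreover, $S(\psi_{0,\lambda_1},\dots,\psi_{n-1,\lambda_n})$ is obtained from
$G_\lambda$ by deleting the Schur terms with more than $n$ rows.
\end{prop}
\begin{proof}
We check that the two formulas specialize correctly at $\vx_m$ for each
$m\ge n$. For $g_\lambda$ this follows from the preceding proof and
\eqref{eq:drop}. For $G_\lambda$, put $f_i=\psi_{i-1,\lambda_i}/b$ and take the
factor $b(x_j)$ out of column $j$ in Definition~\ref{def:Gg}. By
Lemma~\ref{lem:S}(a), $G_\lambda(\vx_m;\va,\vb)$ is the value of
$C\cdot S(f_1,\dots,f_m)$ at $\vx_m$. For $i>n$, the series
$f_i=z^{-i}\prod_{n<k<i}(1-\beta_kz)$ is $z^{-i}$ plus a combination of
$z^{-i+1},\dots,z^{-n-1}$. Since $S$ is alternating, we may replace $f_i$ by
$z^{-i}$ for $i=n+1,\dots,m$ in turn, and then drop these arguments by
\eqref{eq:drop}.

In the last assertion the two series agree at $\vx_n$, and by \eqref{eq:expand}
the first has no Schur term with more than $n$ rows.
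\end{proof}

\section{Paths and corner moves}\label{sec:moves}

In this section we prove the recursion from which the remaining theorems
follow.

Fix $N\ge1$. Let $V$ be the span of the $s_\lambda$ with $\lambda$ inside the
$N\times N$ square, and let $\pi:\hat\Lambda\to V$ delete all other Schur terms.
Define $D_c:V\to V$ by $D_cs_\lambda=s_\mu$ if a partition $\mu$ is obtained from
$\lambda$ by removing a cell of content $c$, and $D_cs_\lambda=0$ if there is no
such $\mu$. Its adjoint $D_c^*$ adds a cell of content $c$ within the square.
Two cells of the same content cannot be removed in succession, so $D_c^2=0$ and
$(1+tD_c)^{-1}=1-tD_c$.

\begin{defn}
A \emph{path} is a sequence $P=(P_c)_{-N\le c\le N}$ of points of $\ZZ^2$ such
that $P_c$ has content $c$ and $P_{c+1}-P_c\in\{(0,1),(-1,0)\}$. A point
$P_c=(p,q)$ is a \emph{corner} if its neighbors on $P$ are among $(p,q-1)$ and
$(p-1,q)$; an endpoint has only one neighbor. The \emph{move} at this corner
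replaces it by $(p-1,q-1)$, which gives another path.
\end{defn}

Points are compared coordinatewise, and $Q\le P$ means $Q_c\le P_c$ for all
$c$. Let $d_c(P,Q)\ge0$ be given by $P_c-Q_c=\pm(d_c(P,Q),d_c(P,Q))$.

\begin{lem}\label{lem:connect}
Any two paths $P$ and $Q$ are joined by a sequence of moves and inverse moves,
exactly $d_c(P,Q)$ of them on diagonal $c$ for each $c$. If $Q\le P$, one passes
from $P$ to $Q$ by moves alone.
\end{lem}
\begin{proof}
Among the points $P_c$ with $P_c>Q_c$, choose one with the largest coordinate
sum. This sum changes by $\pm1$ at each step of either path, so a neighbor of
$P_c$ with a larger sum would also lie beyond $Q$. Hence $P_c$ is a corner, and
the move there lowers $d_c(P,Q)$ by one. If there is no such point, exchange the
roles of $P$ and $Q$. Repeat until the paths coincide.
\end{proof}

For a path $P$, define linear maps $T_P,U_P:V\to V$ by
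\[
T_Ps_\lambda=S(\phi_{P_{\lambda_1-1}},\dots,\phi_{P_{\lambda_N-N}}),\qquad
U_Ps_\lambda=\pi S(\psi_{P_{\lambda_1}},\dots,\psi_{P_{\lambda_N-N+1}}).
\]
By \eqref{eq:expand}, applying $\pi$ amounts to deleting the powers $z^k$ with
$k\ge N$ from the arguments; the arguments of $T_Ps_\lambda$ have no such
powers. Let $O$ be the path with $O_c=(\min(0,-c),\min(0,c))$. Then
$\phi_{O_c}=z^c$ and $\psi_{O_c}=z^{c-1}$, so $T_O=U_O=1$.

\begin{lem}\label{lem:move}
Let $Q$ be obtained from $P$ by the move at $(p,q)$, and put $c=q-p$ and
$t=\beta_p-\alpha_q$. Then
\[
T_P=T_Q(1+tD_c),\qquad U_P=U_Q(1-tD_c^*).
\]
\end{lem}
\begin{proof}
We have $\phi_{p,q}=(z-\alpha_q)\phi_{p,q-1}$ and
$\phi_{p-1,q-1}=(z-\beta_p)\phi_{p,q-1}$. Similarly,
$\psi_{p,q}=(z^{-1}-\beta_p)\psi_{p-1,q}$ and
$\psi_{p-1,q-1}=(z^{-1}-\alpha_q)\psi_{p-1,q}$. Subtracting,
\[
\phi_{p,q}=\phi_{p-1,q-1}+t\phi_{p,q-1},\qquad
\psi_{p,q}=\psi_{p-1,q-1}-t\psi_{p-1,q}.
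\]

The move affects $T_Ps_\lambda$ only if $c=\lambda_i-i$ for some $i$, and
otherwise $D_cs_\lambda=0$. For such $i$, the difference
$T_Ps_\lambda-T_Qs_\lambda$ is $t$ times the value of $S$ in which the $i$th
argument is replaced by $\phi_{p,q-1}$. If $\lambda_i>\lambda_{i+1}$, this value
is $T_QD_cs_\lambda$, since $Q_{c-1}=(p,q-1)$. If $\lambda_i=\lambda_{i+1}$, then
$D_cs_\lambda=0$ and the value is also $0$. Indeed, either arguments $i$ and
$i+1$ coincide, or $i=N$ and $\phi_{p,q-1}$ has only powers below $z^{-N}$.

Likewise, the move affects $U_Ps_\lambda$ only if $c=\lambda_i-i+1$ for some
$i$, and the extra term has $\psi_{p-1,q}$ as its $i$th argument. This term is
$-tU_QD_c^*s_\lambda$ if the cell $(i,\lambda_i+1)$ can be added within the
square. If it cannot, the term is $0$: either arguments $i-1$ and $i$ coincide,
or $i=1$ and $\psi_{p-1,q}$ has only powers $z^k$ with $k\ge N$.
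\end{proof}

Joining $P$ to $O$ writes $T_P$ as a product of factors $(1+tD_c)^{\pm1}$, and
$U_P$ as the product of the inverses of their adjoints in the same order.
Therefore
\begin{equation}\label{eq:inverse}
U_P^*=T_P^{-1}.
\end{equation}

For $\lambda$ inside the square, let $\partial\lambda$ be its boundary, which is
the path from $(N,0)$ to $(0,N)$ whose vertical steps go from $(i,\lambda_i)$ to
$(i-1,\lambda_i)$. If $\lambda$ has $m$ cells of content $c$, then
\begin{equation}\label{eq:boundary}
(\partial\lambda)_c=(\max(0,-c)+m,\ \max(0,c)+m).
\end{equation}
Let $\partial^-\lambda$ be the translate of $\partial\lambda$ by $(-1,-1)$.
Proposition~\ref{prop:stable} with $n=N$ now reads
\begin{equation}\label{eq:key}
g_\lambda=T_{\partial^-\lambda}\,s_\lambda,\qquad
\pi G_\lambda=U_{\partial\lambda}\,s_\lambda.
\end{equation}

\begin{exam}
Let $N=2$ and $\lambda=(2,2)$. The path $\partial^-\lambda$ is taken to $O$ by
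the moves at $(1,1)$, $(0,1)$, $(1,0)$, $(-1,1)$, $(1,-1)$. Since $D_{\pm2}=0$,
\begin{align*}
g_{22}&=(1+\beta_1D_{-1})(1-\alpha_1D_1)(1+(\beta_1-\alpha_1)D_0)s_{22}\\
&=s_{22}+(\beta_1-\alpha_1)
(s_{21}+\beta_1s_2-\alpha_1s_{11}-\alpha_1\beta_1s_1).
\end{align*}
\end{exam}

\section{Duality, Schur positivity, and combinatorial models}\label{sec:dual}

In this section we deduce Theorems~\ref{thm:dual} and~\ref{thm:pos} from
\eqref{eq:key}. In both proofs $N$ is so large that $\lambda$ and $\mu$ lie
inside the square.

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
Let $P=\partial\lambda$ and $Q=\partial^-\mu$. By \eqref{eq:key} and
\eqref{eq:inverse},
\[
\langle G_\lambda,g_\mu\rangle=\langle U_Ps_\lambda,T_Qs_\mu\rangle
=\langle s_\lambda,T_P^{-1}T_Qs_\mu\rangle.
\]
By Lemmas~\ref{lem:connect} and~\ref{lem:move}, $T_P^{-1}T_Q$ is a product of
factors $1\pm tD_c$, exactly $d_c(P,Q)$ of which have index $c$. These factors
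can only remove cells, so the result is $1$ if $\lambda=\mu$ and $0$ if
$\lambda\not\subseteq\mu$. If $\lambda\subsetneq\mu$, choose $c$ such that $\ml$
has $m\ge1$ cells of content $c$. By \eqref{eq:boundary}, $d_c(P,Q)=m-1$. The
factors cannot remove all $m$ cells, so the result is $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
By \eqref{eq:boundary} we have $O\le\partial\lambda$. We also have
$O\le\partial^-\lambda$ unless $\lambda=\emptyset$, in which case
$g_\lambda=1$. A path $P\ge O$ is taken to $O$ by one move at each point $v$ with
$O_c<v\le P_c$, where $c$ is the content of $v$. Hence
\begin{equation}\label{eq:product}
T_P=\prod_{v=(p,q)}\bigl(1+(\beta_p-\alpha_q)D_{q-p}\bigr),\qquad
U_P=\prod_{v=(p,q)}\bigl(1+(\alpha_q-\beta_p)D_{q-p}^*\bigr),
\end{equation}
where the factors act in the order of the moves. With \eqref{eq:key}, this
proves the positivity.

For the tableau formulas we expand \eqref{eq:product}. When the move at $(p,q)$
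is made, the path passes through $(p-1,q)$ and $(p,q-1)$. So the moves already
made on the two adjacent diagonals are those at points strictly beyond these
two.

Take $P=\partial^-\lambda$. A term of $T_Ps_\lambda$ with Schur function $s_\mu$
assigns to each cell $(i,j)$ of $\lm$ the point $v$ whose factor removes it. Let
$E(i,j)$ be the row of $v$, so that the weight of the cell is
$\beta_{E(i,j)}-\alpha_{E(i,j)+j-i}$. An assignment occurs exactly when it uses
distinct points with $O_c<v\le P_c$, and each cell is removed after its right
and lower neighbors in $\lm$. By the previous paragraph, the last condition says
that $E(i,j)\le E(i,j+1)$ and $E(i,j)<E(i+1,j)$. It makes $E$ strictly
increasing along diagonals, so the points are distinct. The condition $O_c<v$ is
$\min(i-j,0)<E(i,j)$. If $(i,j)$ is the last cell of $\lm$ on diagonal $c$, then
$P_c=(i-1,j-1)$. So $v\le P_c$ means $E(i,j)<i$ for this cell, and both
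inequalities then follow for the earlier cells on the diagonal. Thus the terms
are indexed by $\ET(\lm)$.

Now take $P=\partial\lambda$, and let $E(i,j)$ be the column of the point $v$
whose factor adds the cell $(i,j)$ of $\ml$. The weight is
$\alpha_{E(i,j)}-\beta_{E(i,j)-j+i}$. Each cell is added after its left and
upper neighbors in $\ml$, which says that $E(i,j-1)\ge E(i,j)$ and
$E(i-1,j)>E(i,j)$. So $E$ strictly decreases along diagonals. The condition
$O_c<v$ is $\min(j-i,0)<E(i,j)$. If $(i,j)$ is the first cell of $\ml$ on
diagonal $c$, then $P_c=(i-1,j-1)$. So $v\le P_c$ means $E(i,j)<j$ for this
cell, and both inequalities follow for the later cells. Thus the terms are
indexed by $\IET(\ml)$.
\end{proof}

\section{Skew shapes and the omega involution}\label{sec:omega}

In this section we reduce the skew functions to straight shapes and prove
Theorem~\ref{thm:omega}. For $\mu\in\Par_n$, let
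\[
\bar g_\mu=S(\phi_{1,\mu_1},\dots,\phi_{n,\mu_n}).
\]
By \eqref{eq:drop}, this does not depend on $n$, and $\bar g_\emptyset=1$. Note
that $\bar g_\mu=T_{\partial\mu}\,s_\mu$.

\begin{prop}\label{prop:skew}
For $\lambda,\mu\in\Par_n$, we have $g_\lm=G_\mu^\perp g_\lambda$ and
$G_\lm=\bar g_\mu^\perp G_\lambda$.
\end{prop}
\begin{proof}
The $(i,j)$-entry in \eqref{eq:skewg} is
$\theta(\phi_{i-1,\lambda_i-1}(z)\psi_{j-1,\mu_j}(1/z))$. The powers below
$z^{-n}$ in the first factor do not contribute, so Lemma~\ref{lem:S}(b) gives
$g_\lm=S(\psi_{0,\mu_1},\dots,\psi_{n-1,\mu_n})^\perp g_\lambda$. The first
formula follows from Proposition~\ref{prop:stable}, because
$s_\nu^\perp g_\lambda=0$ when $\ell(\nu)>n$.

For the second, put $f_i=\psi_{i-1,\lambda_i}/b$ and
\[
u_j=b(1/z)\phi_{j,\mu_j}(z)
=z^{-n}\prod_{k=1}^{\mu_j}(z-\alpha_k)\prod_{k=j+1}^n(z-\beta_k).
\]
The $(i,j)$-entry in \eqref{eq:skewG} is
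$\theta(\psi_{i-1,\lambda_i}(z)\phi_{j,\mu_j}(1/z))=\theta(f_i(z)u_j(1/z))$. Let
$F=S(f_1,\dots,f_n)$, so that $G_\lambda=CF$, and let $\sigma$ be the ring
homomorphism $K\mapsto K[X-B_n]$. Since $\sigma\theta(f)=\theta(b(1/z)f)$, we
have $S(u_1,\dots,u_n)=\sigma\bar g_\mu$. Hence
$G_\lm=C\cdot(\sigma\bar g_\mu)^\perp F$ by Lemma~\ref{lem:S}(b). Using
\eqref{eq:adjoint} twice, for every $K\in\Lambda$ we get
\[
\langle G_\lm,K\rangle=\langle F,\sigma(\bar g_\mu)\,\sigma(K)\rangle
=\langle F,\sigma(\bar g_\mu K)\rangle
=\langle G_\lambda,\bar g_\mu K\rangle.\qedhere
\]
\end{proof}

In particular, the skew functions do not depend on $n$, and
$G_{\lambda/\emptyset}=G_\lambda$ and $g_{\lambda/\emptyset}=g_\lambda$. The last
two identities recover \cite[Theorems~5.1 and~5.2]{Part1}.

\begin{proof}[Proof of Theorem~\ref{thm:omega}]
Let $\tau$ be the substitution $\alpha_k\mapsto-\beta_k$,
$\beta_k\mapsto-\alpha_k$, and let $P'$ be the reflection of a path $P$ under
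$(p,q)\mapsto(q,p)$. The reflection fixes $O$ and turns a move at $(p,q)$ into a
move at $(q,p)$. On $V$ we have $\omega D_c\omega=D_{-c}$, so
\[
\omega\bigl(1+(\beta_p-\alpha_q)D_{q-p}\bigr)\omega
=1+\tau(\beta_q-\alpha_p)D_{p-q}.
\]
Joining $P$ to $O$, we obtain $\omega T_P\omega=\tau(T_{P'})$, where $\tau$ acts
on matrix entries. By \eqref{eq:inverse}, also $\omega U_P\omega=\tau(U_{P'})$.
Reflection takes $\partial\lambda$ and $\partial^-\lambda$ to the corresponding
paths of $\lambda'$, and $\omega$ commutes with $\pi$. Since $N$ is arbitrary,
\eqref{eq:key} gives
\[
\omega g_\lambda=\tau g_{\lambda'},\qquad
\omega\bar g_\lambda=\tau\bar g_{\lambda'},\qquad
\omega G_\lambda=\tau G_{\lambda'}.
\]
Finally, $\omega(F^\perp K)=(\omega F)^\perp\omega K$, because $\omega$ is an
isometric ring automorphism. Proposition~\ref{prop:skew} completes the proof.
\end{proof}

\begin{remark}\label{rem:e}
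In \cite[Section~6]{Part1}, the functions $G_{\lambda'/\mu'}$ and
$g_{\lambda'/\mu'}$ are defined separately, by determinants in the $e_m$. Since
$\tau h_m[A_r-B_s]=e_m[A_s-B_r]$, those formulas are the result of applying
$\tau\omega$ to $C$ and to each matrix entry in \eqref{eq:skewG} and
\eqref{eq:skewg}. So Theorem~\ref{thm:omega} shows that the two definitions
agree, and it holds with either one.
\end{remark}

\begin{remark}
A reader who wants only Theorem~\ref{thm:dual} can bypass paths. The first
formula of Proposition~\ref{prop:skew} uses only Sections~\ref{sec:prelim}
and~\ref{sec:JT}. Taking its constant term gives
$\langle G_\lambda,g_\mu\rangle=\det M$, where $M_{i,j}$ is the coefficient of
$z^{-1}$ in $\phi_{i-1,\mu_i-1}/\phi_{j-1,\lambda_j}$. This is the determinant
evaluated by induction in \cite[Section~3]{Part1}, but no induction is needed.
The quotient has leading term $z^{\mu_i-\lambda_j-i+j-1}$, and it is a
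polynomial when $i\le j$ and $\mu_i>\lambda_j$. So $M_{i,j}=0$ for
$i\le k\le j$ if $\mu_k>\lambda_k$, and for $j\le k\le i$ if $\mu_k<\lambda_k$.
Either zero block forces $\det M=0$. If $\lambda=\mu$, then $M$ is
unitriangular.
\end{remark}

\section{Further study}\label{sec:further}

Corner moves act on the parameters $\va$ and $\vb$ and leave the variables
$\vx$ untouched. The tableau models of \cite{Part2} instead record each $x_k$
separately, and they extend to flagged shapes, where the functions are no longer
symmetric.

\begin{problem}
Find a version of Lemma~\ref{lem:move} for flagged shapes that yields the marked
multiset-valued tableaux and the marked reverse plane partitions of
\cite{Part2}.
\end{problem}

\end{document}
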